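# Brownian extremes and efficient adaptive estimation in Wicksell's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic law of the isotonic inverse estimator in Wicksell's problem at every point where the plug-in estimator is asymptotically normal, with no smoothness assumption. When the local exponents on the two sides of the point differ, the limit is an extremum of Brownian motion and is skew-normal. The same effect occurs at the origin. As a result, the main theorem of Gili, Jongbloed and van der Vaart (arXiv:2310.05463) is incorrect as stated. We give the correct law and extend it from local exponents γ > 1/2 to all γ > 0. We then construct an adaptive estimator that attains the variance claimed in that theorem under weaker assumptions, uses the smoother side of the point, and is locally asymptotically minimax.

## 1. Introduction

Let $F$ be the distribution function on $(0,\infty)$ of the squared sphere radii, with $m_0=\int\sqrt s\,dF(s)<\infty$. Put
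$$\kappa=\pi/(2m_0),\qquad \mu=\kappa\,dF,\qquad V(y)=\mu(y,\infty)=\kappa(1-F(y)).$$
The squared radius $X$ of a cut sphere and the squared radius $Z$ of its section have joint law $\pi^{-1}(s-z)^{-1/2}1\{0<z<s\}\,dz\,\mu(ds)$. We observe $n$ independent copies of $Z$, whose density is
$$g(z)=\pi^{-1}\int_{(z,\infty)}(s-z)^{-1/2}\mu(ds).$$
Write $P$ for the law of $(X,Z)$, $P_n$ for the empirical measure, and $\mathbb G_n=\sqrt n(P_n-P)$. Set $y_+^{-1/2}=0$ for $y\le0$. Since $\int_y^s(z-y)^{-1/2}(s-z)^{-1/2}dz=\pi$,
$$P[(Z-y)_+^{-1/2};X\in A]=\mu(A\cap(y,\infty)),\qquad y\ge0.\tag{1}$$

The plug-in estimator of $V$ is $V_n(y)=P_n(Z-y)_+^{-1/2}$. The isotonic inverse estimator $\hat V_n$ is the right derivative of the least concave majorant of $\int_0^\cdot V_n$ on $[0,\infty)$, and $\hat F_n=1-\hat V_n/\hat V_n(0)$. Any estimator of the form $F^*=1-V^*/V^*(0)$ satisfies
$$F^*(x)-F(x)=\frac{(1-F(x))(V^*(0)-V(0))-(V^*(x)-V(x))}{V^*(0)}.\tag{2}$$

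### Previous results

Groeneboom and Jongbloed [1] introduced $\hat V_n$. They showed that it halves the asymptotic variance of $V_n(x)$ at points $x>0$ where $F$ has a positive density. Golubev and Levit [2] found the efficient variance for known Hölder smoothness $\gamma>1/2$, attained by a kernel estimator that depends on $\gamma$.

The strongest result we know is Theorem 1 of Gili, Jongbloed and van der Vaart [3]. It assumes $\int s^{3/2}dF<\infty$, $g(x)<\infty$ and, for $p\in\{0,x\}$,
$$\int_0^1(F(p+t\delta)-F(p))\,dt\sim K_p\operatorname{sgn}(\delta)|\delta|^{\gamma_p},\qquad K_p>0,\quad\gamma_p>\tfrac12.\tag{3}$$
Part (a) asserts that $\sqrt{n/\log n}\,(\hat F_n(x)-F(x))\rightsquigarrow N(0,\sigma^2)$, where
$$\sigma^2=\kappa^{-2}\Big(\frac{g(x)}{2\gamma_x}+(1-F(x))^2\frac{g(0)}{2\gamma_0}\Big).\tag{4}$$
Part (b) asserts a $\sqrt n$ rate when $F$ is instead constant near $0$ and $x$. The paper also proves a minimax lower bound with variance (4).

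The same authors later found efficient estimators of $V$ on a *known* interval of constancy [4], and proved a Bernstein–von Mises theorem under (3) [5].

### The problem at the origin

We have $\hat V_n(0)=\sup_{v>0}v^{-1}\int_0^vV_n\ge V_n(0)$, while $\sqrt{n/\log n}\,(V_n(0)-V(0))\rightsquigarrow N(0,g(0))$. So $\hat V_n(0)$ cannot have the limit $N(0,g(0)/(2\gamma_0))$ with $\gamma_0>1/2$, as asserted in [3, Theorem 3].

The proof there deduces convergence of $\Pr(\operatorname{argmax}\le0)$ from weak convergence of an argmax. At the origin the limiting argmax has an atom at $0$, so this step fails. The normal limit for $\hat V_n(x)$ at $x>0$ is unaffected. To our knowledge this has not been noticed before. It is related to the boundary spiking of the Grenander estimator [6].

### What is new

1. Theorem 1 gives the asymptotic law of $\hat V_n(p)$, and a sharp concentration bound, without (3) or the moment condition. It covers every $F$ with $0<g(p)<\infty$.
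2. Theorem 2 gives explicit limits for unequal left and right exponents, for the critical exponent $1/2$, and for exponents below $1/2$. Corollary 3 corrects both parts of [3, Theorem 1].
3. Theorems 4 and 5 give an adaptive, regular and efficient estimator. It attains (4) with $\gamma_x$ the *larger* of the two one-sided exponents, and the $\sqrt n$ rate in the locally constant case.

## 2. Results

Fix $p\ge0$ with $F(p)<1$. Throughout, $B$ is standard Brownian motion and $N,N'$ are independent standard normal variables. Put
$$Y=Z-p,\qquad f_h=Y^{-1/2}1\{Y\ge h\},\qquad S(h)=Pf_h^2,\qquad M_n(h)=\mathbb G_nf_h .$$
Let $A_n(u,v)$ be the average of $V_n$ over $[p-u,p+v]$. The standard min–max formula for the slope of a concave majorant is
$$\hat V_n(p)=\inf_{0\le u\le p}\ \sup_{v>0}A_n(u,v).\tag{5}$$
The one-sided biases are the nondecreasing functions
$$b_+(h)=\frac1h\int_0^h(V(p)-V(p+t))\,dt,\qquad b_-(h)=\frac1h\int_0^h(V(p-t)-V(p))\,dt,$$
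with $b_-(h)=\infty$ for $h>p$. Condition (3) says that $b_\pm(h)\sim\kappa K_ph^{\gamma_p}$, with only $b_+$ involved when $p=0$.

### 2.1 The isotonic estimator

We assume only
$$S(h/2)/S(h)\to1\quad\text{as }h\downarrow0.\tag{D}$$
This is the classical criterion for $Y_+^{-1/2}$ to lie in the domain of attraction of the normal law. It holds whenever $g(p)<\infty$, by Lemma 6.

Fix $h_0$ with $S(h_0)>0$, and let $\varepsilon_n=\sup\{h\le h_0:nhS(h)\le1\}$. Then $\varepsilon_n\to0$. For large $n$ we have $nhS(h)\ge1$ on $[\varepsilon_n,h_0]$, with equality at $\varepsilon_n$.

Call a sequence $h_n\to0$ *admissible* if $h_n\ge\varepsilon_n$ and, for each $n$, either $h_n=\varepsilon_n$ or $b_-(h_n)\vee b_+(h_n)\le n^{-1/2}$. Put $\alpha_n=\sqrt n\,b_-$ and $\beta_n=\sqrt n\,b_+$ on $(h_n,\infty)$, and $\alpha_n(h_n)=\beta_n(h_n)=0$. For bounded $m:[h_n,\infty)\to\mathbb R$ define
$$\Theta_n(m)=\sup_{v\ge h_n}\min\Big\{m(v)-\beta_n(v),\ \inf_{u\ge v}\big(m(u)+\alpha_n(u)\big)\Big\}.$$

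**Theorem 1.** Assume (D), and let $h_n$ be admissible. Put $\sigma_n^2=S(h_n)$ and $T_n=\sqrt n(\hat V_n(p)-V(p))$.

(a) $T_n=\Theta_n(M_n)+o_P(\sigma_n)$. The bounded Lipschitz distance between the laws of $T_n/\sigma_n$ and $\Theta_n(B\circ S)/\sigma_n$ tends to $0$.

(b) For every $a>0$, $\liminf_n\Pr(|T_n|\le a\sigma_n)\ge\Pr(|N|\le a)$.

For example, suppose only that $|F(p+h)-F(p)|\le C|h|^\gamma$ at some $p>0$, with $\gamma>1/2$. By (b), $T_n/\sqrt{\log n}$ is asymptotically at least as concentrated as $N(0,g(p)/(2\gamma))$. Equality holds under (3).

When the limits exist, define
$$\gamma^\pm=\lim_{h\downarrow0}\frac{\log b_\pm(h)}{\log h}\in[0,\infty],\qquad\tau^\pm=1\wedge\frac1{2\gamma^\pm}.$$
A side is *flat* if its bias vanishes near $0$, and its exponent is then $\infty$. At $p=0$ we set $\gamma^-=0$. For $s,t\in[0,1]$ let
$$L(s,t)=\sqrt{s\wedge t}\,N+\operatorname{sgn}(s-t)\sqrt{|s-t|}\,|N'|.$$

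**Theorem 2.**

(a) If $g(p)<\infty$ and $\gamma^\pm$ exist, then
$$\sqrt{n/\log n}\,(\hat V_n(p)-V(p))\rightsquigarrow\sqrt{g(p)}\,L(\tau^-,\tau^+).$$

(b) If $b_+(h)\sim c\sqrt h$ with $c>0$, and $\gamma^-$ exists, then
$$\frac{\sqrt n}{\log n}(\hat V_n(p)-V(p))\rightsquigarrow\sqrt{\frac{3c}{8\pi}}\;L\big((\tau^-)^2,1\big).$$

(c) Suppose $b_\pm(h)\sim c_\pm h^\gamma$ with $c_\pm>0$ and $0<\gamma<1/2$. Let $\nu(ds)=\gamma(1+\gamma)c_\pm|s|^{\gamma-1}ds$ on $\pm s>0$. Let $\Pi$ be a Poisson process whose mean measure $\Lambda$ has density $\pi^{-1}\int_z^\infty(s-z)^{-1/2}\nu(ds)$. Put
$$\psi_y(z)=\int_0^1(z-ty)_+^{-1/2}dt,\qquad\Xi(y)=\int\psi_y\,d(\Pi-\Lambda).$$
Then
$$n^{\frac{2\gamma}{2\gamma+1}}(\hat V_n(p)-V(p))\rightsquigarrow\inf_{u\ge0}\sup_{v>0}\frac{u(\Xi(-u)+c_-u^\gamma)+v(\Xi(v)-c_+v^\gamma)}{u+v},$$
and the limit is finite and nondegenerate. For $p=0$, omit the assumption on $b_-$, work on $(0,\infty)$, and take $u=0$.

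If two distinct points fall under the same part, the convergence is joint and the limits are independent.

Together with (2), this gives the law of $\hat F_n(x)$ under (3) for all $\gamma_0,\gamma_x>0$. When the rates at $0$ and $x$ differ, the slower one determines the limit.

**Corollary 3.** Under the hypotheses of [3, Theorem 1(a)],
$$\sqrt{\frac n{\log n}}(\hat F_n(x)-F(x))\rightsquigarrow\sigma N+\frac{1-F(x)}\kappa\sqrt{g(0)\Big(1-\frac1{2\gamma_0}\Big)}\;|N'|.$$
If $F$ is constant near $0$ and near $x$, and $F(x)<1$, the same sequence converges to $\kappa^{-1}(1-F(x))\sqrt{g(0)}\,|N'|$.

This follows from (2) and Theorem 2(a). Note that $g(0)<\infty$ in the first case because $F(h)=O(h^{\gamma_0})$. Thus $\hat F_n(x)$ is asymptotically biased and inefficient, and it is not $\sqrt n$-consistent in the locally constant case.

### 2.2 An efficient estimator

We select a window by a rule of Lepski's type [7], comparing only neighbouring scales. Fix $q>1$. Let $\ell_n=(\log n)^{1/3}$, and use the grid $\{q^j:j\in\mathbb Z\}\cap[1/n,n]$. A grid point $h$

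- *passes on the right* if $\sqrt n\,|A_n(0,h)-A_n(0,h/q)|\le\ell_n$;
- *passes on the left* if $h\le p$ and $\sqrt n\,|A_n(h,0)-A_n(h/q,0)|\le\ell_n$.

Let $\hat v$ be the largest grid point such that it and all smaller grid points pass on the right, with $\hat v=0$ if there is none. Define $\hat u$ likewise on the left. With $A_n(0,0)=V_n(p)$, set
$$\tilde V_n(p)=A_n(\hat u,\hat v),\qquad\tilde F_n(x)=1-\tilde V_n(x)/\tilde V_n(0).$$
We use the growth condition
$$b_\pm(qh)\ge(1+c)\,b_\pm(h)\quad\text{for some $c>0$ and all small $h$}.\tag{G}$$
At $p=0$ it concerns only $b_+$. It holds for every $q$ on a flat side, and on a side where the bias is regularly varying with positive index. In particular, (3) implies (G).

**Theorem 4.** Assume $g(p)<\infty$ and (G). Let $H_n=\sup\{h\le1:b_-(h)\wedge b_+(h)\le n^{-1/2}\}$.

(a) We have
$$\sqrt n(\tilde V_n(p)-V(p))=M_n(H_n)+o_P(\sqrt{\log n}),\qquad P_nf_{\hat u\vee\hat v}^2=S(H_n)+o_P(\log n).$$

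(b) Suppose the assumptions hold at $0$ and $x$, and the exponents exist there. Put $\gamma_0=\gamma_0^+$ and $\gamma_x=\gamma_x^-\vee\gamma_x^+$. Then, with $\sigma^2$ as in (4),
$$\sqrt{n/\log n}\,(\tilde F_n(x)-F(x))\rightsquigarrow N(0,\sigma^2).$$

(c) Suppose one side of $p$ is flat and the other is flat or has a finite exponent. Let $u^*,v^*$ be the largest powers of $q$ with $b_-(u^*)=0$ and $b_+(v^*)=0$, each taken to be $0$ if there is no such power. Then
$$\sqrt n\big(\tilde V_n(p)-A_n(u^*,v^*)\big)\to0\quad\text{in probability}.$$
Hence $\sqrt n(\tilde V_n(p)-V(p))$ has a centred normal limit. If this holds at $0$ and $x$, so does $\sqrt n(\tilde F_n(x)-F(x))$.

Part (a) supplies a consistent estimator of $\sigma^2$. For $p$ inside an interval of constancy, the variance in (c) tends, as $q\downarrow1$, to that of the estimators in [4], which must be told the interval. If monotonicity in $x$ is wanted, $1-\hat V_n/\tilde V_n(0)$ also has the limit in (b) whenever $\gamma_x^-=\gamma_x^+$.

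**Theorem 5.** In the setting of Theorem 4(b), let $\gamma_0,\gamma_x<\infty$. Suppose that for $p\in\{0,x\}$ the absolutely continuous part of $F$ has density at least $|y|^{\gamma_p-1+o(1)}$ at $p+y>0$, as $y\to0$.

Then there are distributions $F_{n,\theta}$, $\theta\in\mathbb R^2$, with $\|dF_{n,\theta}/dF-1\|_\infty\to0$ for each $\theta$, such that the following holds. For any estimators $F_n^*$ and any continuous symmetric loss $\mathcal L\ge0$ that is nondecreasing on $[0,\infty)$,
$$\sup_{I\text{ finite}}\liminf_n\max_{\theta\in I}E_{n,\theta}\,\mathcal L\Big(\sqrt{\tfrac n{\log n}}\big(F_n^*-F_{n,\theta}(x)\big)\Big)\ge E\mathcal L(\sigma N).$$
Moreover, $\sqrt{n/\log n}\,(\tilde F_n(x)-F_{n,\theta}(x))\rightsquigarrow N(0,\sigma^2)$ under $F_{n,\theta}$, for every $\theta$. So $\tilde F_n(x)$ attains the bound for bounded $\mathcal L$.

These results concern a fixed $F$ and contiguous alternatives. We claim neither uniformity over Hölder balls nor efficiency when $g(p)=\infty$.

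## 3. The noise is a Brownian motion in the scale variable

Put $J=1\{X>p\}$ and
$$k_{u,v}=\frac1{u+v}\int_{-u}^v(Y-t)_+^{-1/2}dt\le\frac2{\sqrt{u+v}},$$
so that $A_n(u,v)=P_nk_{u,v}$. We split the sample according to the unobserved $J$:
$$R_n(u,v)=\mathbb G_n(Jk_{u,v}),\qquad a_n(u)=\sqrt n\,P_n\big((1-J)k_{u,0}\big).$$
By (1), for $0\le u\le p$,
$$Q_n(u,v):=\sqrt n(A_n(u,v)-V(p))=R_n(u,v)+\frac{u\,a_n(u)-v\sqrt n\,b_+(v)}{u+v}.\tag{6}$$
The function $u\,a_n(u)$ is nonnegative and nondecreasing, and
$$Ea_n(u)=\sqrt n\,b_-(u),\qquad\operatorname{Var}a_n(u)\le2b_-(u)/\sqrt u.\tag{7}$$

Define
$$I(h)=P[Y^{-1/2};0<Y\le h],\qquad\rho(h)=P\big[Y^{-1}\min(Y/h,h/Y)^{1/2};Y>0\big].$$

**Lemma 6.**

(i) Always $S(0+)=\infty$. If $g(p)<\infty$, then $\rho$ is bounded and
$$S(h)\sim g(p)\log(1/h),\qquad S(h)-S(2h)\le4g(p),\qquad b_+(h)\le\pi g(p)\sqrt h.$$
If $b_+(h)\sim c\sqrt h$, then $S(h)\sim\frac{3c}{8\pi}\log^2(1/h)$.

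(ii) Under (D), as $h\downarrow0$,
$$\rho(h)=o(S(h)),\qquad\sum_{j\ge0}2^{-j/2}\rho(2^{-j}h)=o(S(h)),\qquad\sum_{j\ge0}\rho(2^jh)=O(S(h)).$$

(iii) Always $b_+(h)\le I(h)\le\sqrt h\,\rho(h)$ and $P(J=1,|Y|\le h)\le2\sqrt h\,I(h)$.

*Proof.* In integrals against $\mu(ds)$ write $r=s-p$.

(i) Let $\Gamma(h)=\pi^{-1}\int_{r>h}r^{-1/2}d\mu$, which increases to $g(p)>0$ as $h\downarrow0$. We have
$$\int_h^r\frac{dy}{y\sqrt{r-y}}=r^{-1/2}\Big\{\log\frac rh+2\log\big(1+\sqrt{1-h/r}\big)\Big\}.$$
Hence $S(h)=\int_h^\infty\Gamma(y)\,dy/y+O(\Gamma(h))$, with a nonnegative remainder. This gives $S(0+)=\infty$ and the first asymptotic formula.

If $b_+(h)\sim c\sqrt h$, the monotone density theorem gives $\mu(p,p+h]\sim\frac32c\sqrt h$. Integration by parts gives $\Gamma(h)\sim\frac{3c}{4\pi}\log(1/h)$, and the second formula follows.

Since $\int_0^{h\wedge r}(r-y)^{-1/2}dy\le2h/\sqrt r$, we have $P(0<Y\le h)\le2hg(p)$, and so $S(h)-S(2h)\le4g(p)$. Also $b_+(h)\le\mu(p,p+h]\le\pi g(p)\sqrt h$. Boundedness of $\rho$ follows from
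$$\rho(h)\le C\sum_{j\in\mathbb Z}2^{-|j|/2}\{S(2^jh)-S(2^{j+1}h)\}.\tag{8}$$

(ii) By (D), $S(2^{-j}h)\le2^{j/4}S(h)$ for all $j\ge0$ and small $h$. Divide (8) by $S(h)$. Each term tends to $0$, so dominated convergence gives the first claim. The second follows from the first with the same domination. Summing under the expectation bounds the third sum by $C(S(h)+\rho(h))$.

(iii) Since $(Y-h)^{-1/2}\ge Y^{-1/2}$ for $Y>h$, (1) gives $b_+(h)\le V(p)-V(p+h)\le I(h)$. The bounds $I(h)\le\sqrt h\rho(h)$ and $P(0<Y\le h)\le\sqrt hI(h)$ are immediate. Finally, for $r>0$,
$$\int_{-h}^0\frac{dy}{\sqrt{r-y}}\le2\sqrt h\,\big(1\wedge\sqrt{h/r}\big)\le\sqrt h\int_0^{h\wedge r}\frac{dy}{\sqrt{y(r-y)}}.$$
Integrating against $\mu/\pi$ gives $P(J=1,-h\le Y\le0)\le\sqrt hI(h)$. ∎

All function classes below are semialgebraic families, hence VC-subgraph classes [8], and they are pointwise measurable. We use two standard facts about such classes.

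- If the class has envelope $e$, then $E\sup_f|\mathbb G_nf|^k\le C\,E(P_ne^2)^{k/2}$ for $k\ge1$. Here $C$ depends only on $k$ and the VC index [9, Theorem 2.14.1].
- Let $\{f_{n,t}:t\in[0,1]\}$ have bounded VC index, and envelopes that are bounded in $L^2$ and satisfy Lindeberg's condition. If $P(f_{n,s}-f_{n,t})^2\le|s-t|$ and the covariances converge, then $\mathbb G_nf_{n,t}$ converges in $\ell^\infty[0,1]$ to a continuous Gaussian process [9, Theorem 2.11.22].

**Lemma 7.** Assume (D). Let $\varepsilon_n\le h_n\to0$ and $\sigma_n^2=S(h_n)$.

(i) $\Delta_n:=\sup_{u\vee v\ge h_n}|R_n(u,v)-M_n(u\vee v)|=o_P(\sigma_n)$.

(ii) If $h_n=\varepsilon_n$, then $\sup_{0<v\le h_n}|R_n(0,v)-M_n(h_n)|=o_P(\sigma_n)$ and $\sqrt n\,b_+(h_n)=o(\sigma_n)$.

(iii) Write $M_n(h)=\sigma_nW_n(S(h)/\sigma_n^2)$ for $h\ge h_n$, with $W_n(0)=0$. Then $W_n\rightsquigarrow B$ in $\ell^\infty[0,1]$. At two distinct points $p$ the convergence is joint, with independent limits.

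*Proof.* (i) For $H\le u\vee v\le2H$,
$$|Jk_{u,v}-f_{u\vee v}|\le e_H:=C\big(H^{-1/2}J1\{|Y|\le4H\}+HY^{-3/2}1\{Y>4H\}\big),$$
where the second term comes from the mean value theorem. Lemma 6(iii) and $\rho(4H)\le2\rho(H)$ give $Pe_H\le C\sqrt H\rho(H)$. As $e_H\le CH^{-1/2}$,
$$Pe_H^k\le CH^{1-k/2}\rho(H),\qquad k=1,2,4.\tag{9}$$
By Lemma 6(ii) and the bound $\rho(H)\le V(p)H^{-1/2}$, we have $\rho_n^*:=\sup_{H\ge h_n}\rho(H)=o(\sigma_n^2)$. Apply the maximal inequality with $k=4$ on each block $H=2^jh_n$, $j\ge0$. Using $1/(nh_n)\le\sigma_n^2$,
$$E\Delta_n^4\le C\sum_H\Big(\rho(H)^2+\frac{\rho(H)}{nH}\Big)\le C\rho_n^*\sigma_n^2=o(\sigma_n^4).$$

(ii) For $v\le h_n$,
$$|k_{0,v}-f_{h_n}|\le\sum_{j\ge1}e_{2^{-j}h_n}+Y^{-1/2}1\{0<Y\le h_n\}.$$
By (9) and Lemma 6, the right side has mean $o(\sqrt{h_n}\,S(h_n))=o(\sigma_n/\sqrt n)$. The expected supremum is at most $2\sqrt n$ times this mean. The second claim follows from $b_+\le I$.

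(iii) The function $S$ is continuous, and strictly decreasing where it is positive. Put $f_{n,t}=f_h/\sigma_n$, where $S(h)=t\sigma_n^2$. Then $Pf_{n,s}f_{n,t}=s\wedge t$ and $Pf_{n,t}\le V(p)/\sigma_n\to0$. For $0<\eta<1$, the envelope $f_{n,1}$ satisfies
$$P[f_{n,1}^2;f_{n,1}>\eta\sqrt n]\le\frac{S(h_n)-S(h_n/\eta^2)}{S(h_n)}\to0.$$
So the functional limit theorem applies. For two points $p<p'$, the cross moments of the functions $f_h$ are at most $(p'-p)^{-1/2}V(p')$. The normalized cross-covariances therefore vanish. ∎

## 4. Proof of Theorem 1

The map $\Theta_n$ is monotone, commutes with adding constants, and satisfies $\inf m\le\Theta_n(m)\le\sup m$. In particular it is 1-Lipschitz for the supremum norm.

Let $\hat\alpha_n=a_n$ on $(h_n,p]$, and $\hat\alpha_n=\alpha_n$ elsewhere. Let $\underline\Theta$ be $\Theta_n(M_n)$ computed with $\hat\alpha_n$ in place of $\alpha_n$. Put
$$\overline\Theta=\inf_{u\ge h_n}\max\Big\{M_n(u)+\hat\alpha_n(u),\ \sup_{v\ge u}\big(M_n(v)-\beta_n(v)\big)\Big\}.$$

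**Step 1: $\underline\Theta-o_P(\sigma_n)\le T_n\le\overline\Theta+o_P(\sigma_n)$.**

By (5), $T_n=\inf_u\sup_vQ_n(u,v)$. Note that $Q_n(u,v)$ is a convex combination of $Q_n(u,0)$ and $Q_n(0,v)$.

Fix $v\ge h_n$. For $u\le v$, (6) gives
$$Q_n(u,v)\ge M_n(v)-\sqrt n\,b_+(v)-\Delta_n.$$
For $u>v$, use the convex combination together with $Q_n(u,0)\ge M_n(u)+\hat\alpha_n(u)-\Delta_n$. Admissibility and Lemma 7(ii) give $\sqrt n\,b_+(h_n)=o(\sigma_n)$. Taking the supremum over $v$ proves the lower bound.

Now fix $u\in[h_n,p]$. For $v\le u$ we have $Q_n(u,v)\le M_n(u)+a_n(u)+\Delta_n$. Using the convex combination for $v>u$, we get
$$T_n\le\max\Big\{M_n(u)+a_n(u),\ \sup_{v\ge u}(M_n(v)-\beta_n(v))\Big\}+\Delta_n.$$
This handles all finite terms of $\overline\Theta$ with $u>h_n$. It also handles $u=h_n$ when $b_-(h_n)\le n^{-1/2}$, since then $a_n(h_n)=O_P(1)$.

In the remaining case $h_n=\varepsilon_n$. Taking $u=0$ in (5) and using Lemma 7(i) and (ii) gives
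$$T_n\le\sup_{v\ge h_n}(M_n(v)-\beta_n(v))+o_P(\sigma_n).$$
This proves the upper bound.

**Step 2: $\overline\Theta\le\underline\Theta$.**

Fix $y\in\mathbb R$. Consider the set of $h\ge h_n$ for which
$$M_n(h)-\beta_n(h)\ge y\quad\text{or}\quad M_n(h)+\hat\alpha_n(h)\le y.$$
It contains $h_n$. Let $h^*\le\infty$ be its supremum, and take points $r_k$ of the set tending to $h^*$. Beyond $h^*$ we have $M_n-\beta_n<y<M_n+\hat\alpha_n$. Since $M_n$ is left-continuous and vanishes at infinity, its oscillation on $[r_k,h^*]$ tends to $0$ as $k\to\infty$.

If the first alternative holds for infinitely many $r_k$, taking $v=r_k$ shows that $\underline\Theta\ge y$. Otherwise, taking $u=r_k$ shows that $\overline\Theta\le y$. So no $y$ satisfies $\underline\Theta<y<\overline\Theta$.

**Step 3: $\underline\Theta=\Theta_n(M_n)+o_P(\sigma_n)$.**

Fix $D,K>1$ and $0<\eta<1/2$. We use three observations about the dependence of $\Theta_n(M_n)$ on the nonnegative function $\alpha_n$.

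- The dependence is 1-Lipschitz for the supremum norm.
- On the event $2\|M_n\|_\infty\le D\sigma_n$, truncating $\alpha_n$ at $D\sigma_n$ has no effect.
- Changing $\alpha_n$ on $[h_n,Kh_n]$ changes the value by at most the oscillation of $M_n$ there. Indeed, for $h_n\le v\le u\le Kh_n$, the term $M_n(u)+\alpha_n(u)$ is at least $M_n(v)-\beta_n(v)$ minus that oscillation.

The oscillation is $o_P(\sigma_n)$ by (D) and Lemma 7(iii). So it remains to compare the truncations of $a_n$ and $\alpha_n$ on $[Kh_n,p]$. By (7), $nh_n\sigma_n^2\ge1$ and Chebyshev's inequality,
$$\Pr\big(|a_n(u)-\alpha_n(u)|>\eta(\alpha_n(u)+\sigma_n)\big)\le\eta^{-2}\sqrt{h_n/u}.\tag{10}$$

Form a grid in $[Kh_n,p]$ from $p$ and the points $Kh_n(1+\eta)^j$. For each integer $1\le i\le D/\eta+1$, add one point where $\alpha_n=i\eta\sigma_n$, if such a point exists. The probabilities (10) sum over this grid to at most $C_{D,\eta}K^{-1/2}$.

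If $u$ lies between consecutive grid points $u'<u''$, monotonicity of $u\,a_n(u)$ gives
$$a_n(u')/(1+\eta)\le a_n(u)\le(1+\eta)a_n(u'').$$
Since $\alpha_n$ is continuous and nondecreasing on $[Kh_n,p]$, either $\alpha_n(u'')-\alpha_n(u')\le\eta\sigma_n$ or $\alpha_n(u')\ge D\sigma_n$. Hence, outside an event of probability at most $C_{D,\eta}K^{-1/2}$,
$$\sup_{[Kh_n,p]}|a_n\wedge D\sigma_n-\alpha_n\wedge D\sigma_n|\le CD\eta\sigma_n.$$
Choose $D$ large, then $\eta$ small, then $K$ large. This completes Step 3.

Steps 1–3 give the expansion in (a). For bounded $w$ on $[0,1]$ put
$$\Psi_n(w)=\sigma_n^{-1}\Theta_n\big(\sigma_nw(S(\cdot)/\sigma_n^2)\big).$$
Then $T_n/\sigma_n=\Psi_n(W_n)+o_P(1)$. Every $\Psi_n$ is 1-Lipschitz and $W_n\rightsquigarrow B$. Brownian scaling gives the rest of (a).

**Step 4: proof of (b).**

We use the classical reflection coupling. Let $\tilde B=-B$ until $B$ first hits $-a$, and $\tilde B=B+2a$ afterwards. Then $\tilde B$ is a Brownian motion with $\tilde B\le B+2a$. Therefore
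$$\{\Psi_n(\tilde B)\ge a\}\subset\{\Psi_n(B)\ge-a\}.$$
If $\min_{[0,1]}B>-a$, the second event occurs and the first does not. Subtracting probabilities,
$$\Pr(-a\le\Psi_n(B)<a)\ge\Pr\big(\min_{[0,1]}B>-a\big)=\Pr(|N|<a).$$
Apply this with $a-\delta$ in place of $a$, use (a), and let $\delta\downarrow0$. ∎

## 5. Proof of Theorem 2

**Parts (a) and (b).** Take $h_n=\varepsilon_n$, which is $n^{-1+o(1)}$ by Lemma 6(i).

In (a), $\sigma_n^2\sim g(p)\log n$, and the time $t=S(h)/\sigma_n^2>0$ corresponds to $h=n^{-t+o(1)}$. Fix $\delta>0$. By the definition of $\gamma^-$ and monotonicity,

- $\alpha_n/\sigma_n\to\infty$ uniformly on $t\le\tau^--\delta$;
- $\alpha_n/\sigma_n\to0$ uniformly on $t\ge(\tau^-+\delta)\wedge1$.

The same holds for $\beta_n$ with $\tau^+$.

If the two penalties were exactly $\infty$ before the times $\tau^\mp$ and $0$ from then on, the value of $\Psi_n$ at a continuous $w$ would be
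$$\Psi(w)=\max_{\tau^+\le t\le1}\ \min_{\tau^-\wedge t\le s\le t}w(s)=\begin{cases}\max_{[\tau^+,\tau^-]}w,&\tau^+\le\tau^-,\\ \min_{[\tau^-,\tau^+]}w,&\tau^-\le\tau^+.\end{cases}$$
This expression is continuous in $(\tau^-,\tau^+)$. The functional $\Psi_n$ is monotone and Lipschitz in each penalty, and normalized penalties above $2\|w\|_\infty$ act as $\infty$. Bracketing with the thresholds shifted by $\pm\delta$ therefore gives $\Psi_n(w)\to\Psi(w)$.

Since the $\Psi_n$ are 1-Lipschitz, $\Psi_n(W_n)\rightsquigarrow\Psi(B)$. By the reflection principle, $\Psi(B)$ has the law of $L(\tau^-,\tau^+)$.

In (b), $\sigma_n^2\sim\frac{3c}{8\pi}\log^2n$ and $h=n^{-\sqrt t+o(1)}$. The same argument applies with thresholds $(\tau^-)^2$ and $1$. Joint convergence in (a) and (b) follows from Lemma 7(iii).

**Part (c).** Let $t_n=n^{-2/(2\gamma+1)}$ and $\Pi_n=\sum_i\delta_{Y_i/t_n}$, with mean measure $\Lambda_n$. Put $\nu_n(A)=t_n^{-\gamma}\mu(p+t_nA)$. The monotone density theorem gives $\nu_n\to\nu$ vaguely, and $\nu_n[-r,r]\le Cr^\gamma$ for all $r>0$.

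On $z>-p/t_n$, the density of $\Lambda_n$ is $\pi^{-1}\int_z^\infty(s-z)^{-1/2}\nu_n(ds)$. For continuous compactly supported $\phi$, the function $s\mapsto\int_{-\infty}^s\phi(z)(s-z)^{-1/2}dz$ is continuous, vanishes near $-\infty$, and is $O(s^{-1/2})$ at $+\infty$. Since $\gamma<1/2$, it follows that $\Lambda_n\to\Lambda$ vaguely, and hence $\Pi_n\rightsquigarrow\Pi$. Likewise,
$$\Lambda_n[-r,r]\le C\int\min\big(\sqrt r,\ r/\sqrt{|s|}\big)\,\nu_n(ds)\le Cr^{\gamma+1/2}.$$

Let $\Xi_n(y)=\int\psi_y\,d(\Pi_n-\Lambda_n)$. We have $0\le\psi_y(z)\le2|z|^{-1/2}$ for all $y$. Split the integral into three parts.

- The part $|z|<1/K$ has expected supremum norm at most $4\int_{|z|<1/K}|z|^{-1/2}d\Lambda_n\le CK^{-\gamma}$.
- By the maximal inequality, the part $|z|>K$ has expected supremum norm at most $C(\int_{|z|>K}|z|^{-1}d\Lambda_n)^{1/2}\le CK^{\gamma/2-1/4}$.
- The remaining part converges weakly in $C_0(\mathbb R)$, because $z\mapsto\psi_\cdot(z)$ is continuous from $\mathbb R\setminus\{0\}$ to $C_0(\mathbb R)$.

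The first two bounds are uniform in $n$ and pass to the limit. So the truncated Poisson integrals converge in probability in $C_0(\mathbb R)$ as $K\to\infty$. Their limit is $\Xi$, and $\Xi_n\rightsquigarrow\Xi$ in $C_0(\mathbb R)$. At two distinct points the truncated parts use disjoint windows, so the limits are independent.

By (5), $t_n^{-\gamma}(\hat V_n(p)-V(p))$ equals
$$\inf_{u\ge0}\sup_{v>0}\frac{u(\xi(-u)+\alpha(u))+v(\xi(v)-\beta(v))}{u+v}\tag{11}$$
with $\xi=\Xi_n$, $\alpha(u)=t_n^{-\gamma}b_-(t_nu)$ and $\beta(v)=t_n^{-\gamma}b_+(t_nv)$. These penalties are nondecreasing and converge locally uniformly to $c_-u^\gamma$ and $c_+v^\gamma$. When $p=0$, only $u=0$ occurs.

The value (11) lies in $[-\|\xi\|_\infty,\|\xi\|_\infty]$, and so does its version restricted to $u,v\le K$. For $|y|\le\|\xi\|_\infty+1$, the inner supremum is at most $y$ exactly when
$$\sup_{v>0}v(\xi(v)-\beta(v)-y)\le-u(\xi(-u)+\alpha(u)-y).$$
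The left side is nonnegative. If $\alpha(K),\beta(K)>2\|\xi\|_\infty+1$, then no $u>K$ satisfies this inequality, and $v>K$ does not affect its left side. In that case (11) equals its restricted version, which is continuous under uniform convergence of $(\xi,\alpha,\beta)$. This proves the convergence and the finiteness of the limit.

Finally, adding $k$ points of $\Pi$ in $[1,2]$ raises $\Xi(1)$ by at least $k/\sqrt2$, and raises $\Xi(-u)$ by at least $k/\sqrt{2+u}$. Taking $v=1$ shows that the limiting functional tends to $\infty$ with $k$. Its law is therefore unbounded above, and so is nondegenerate. ∎

## 6. Proof of Theorem 4

By Lemma 6(i), $\varepsilon_n=o(1/n)$ and $nH_n$ is bounded away from $0$. We apply Lemma 7 with $h_n=\varepsilon_n$.

**The tests.** For a grid point $h$, consider $R_n(0,h)-R_n(0,h/q)$ and $R_n(h,0)-R_n(h/q,0)$. Each has the form $\mathbb G_n\phi$ with
$$|\phi|\le e_h+e_{h/q}+|f_h-f_{h/q}|.$$
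By (9) and Lemma 6(i), $P\phi^2\le C$ and $\|\phi\|_\infty\le C\sqrt n$. Hence $E(\mathbb G_n\phi)^4\le C$. There are $O(\log n)=o(\ell_n^4)$ grid points, so the maximum of these differences is $o_P(\ell_n)$.

By (7), for fixed $\eta>0$,
$$\Pr\big(|a_n(h)-\sqrt n\,b_-(h)|>\eta(\sqrt n\,b_-(h)+\ell_n)\big)\le\frac1{\eta^2\ell_n\sqrt{nh}}.$$
The sum of these bounds over the powers of $q$ in $[1/(qn),p]$ tends to $0$.

Write $\bar b=\sqrt n\,b_\pm$ for the side under consideration, and $c'=c/(1+c)$. By (6), with probability tending to one, every test statistic is within $\ell_n/4+c'\bar b(h)/2$ of $\bar b(h)-\bar b(h/q)$. We work on this event, on which we may also assume $a_n(h)\le2\sqrt n\,b_-(h)+\ell_n$ on the grid.

By (G), there is a fixed $h_1>0$ such that $\bar b(h)-\bar b(h/q)\ge c'\bar b(h)$ for $h\le h_1$. Therefore

- $h$ passes if $\bar b(h)\le\ell_n/2$;
- $h$ fails if $h\le h_1$ and $\bar b(h)>3\ell_n/c'$.

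The smallest grid point has $\sqrt n\,b_+=O(1)$, so $\hat v\ge1/n$.

**The selected window.** On a flat side, all grid points with zero bias pass. The next one fails for large $n$: either it exceeds $p$ on the left, or $\bar b(h)-\bar b(h/q)=\bar b(h)$ is of order $\sqrt n$. So the selected length is $u^*$ or $v^*$.

On a side that is not flat, the largest grid point below $h_1$ fails for large $n$. Thus the selected length $\hat h$ is either $0$ or satisfies $\hat h\le h_1$ and $\bar b(\hat h)\le C\ell_n$. In the latter case (G) gives $\bar b(\hat h/q^k)\le1$ for some $k=O(\log\ell_n)$. The first failing grid point has $\bar b>1$.

In all cases, therefore,
$$H_n/C\le\hat u\vee\hat v\le\ell_n^CH_n.\tag{12}$$

**Part (a).** The bias term in (6) at $(\hat u,\hat v)$ is $O(\ell_n)$. Lemma 7(i) gives
$$Q_n(\hat u,\hat v)=M_n(\hat u\vee\hat v)+o_P(\sqrt{\log n}).$$
By Lemma 6(i), $S$ varies by $O(\log\log n)$ over the range (12). Lemma 7(iii) then allows us to replace $\hat u\vee\hat v$ by $H_n$.

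At both endpoints $h$ of (12), $\operatorname{Var}(P_nf_h^2)\le S(h)/(nh)=O(\log n)$. Monotonicity of $P_nf_h^2$ in $h$ proves the second claim.

**Part (b).** Lemma 6(i) gives $\gamma^+\ge1/2$. Hence $H_n=n^{-\tau_p+o(1)}$, where $\tau_p=1/(2\gamma_p)\le1$. Apply (a), Lemma 7(iii) and (2).

**Part (c).** If both sides are flat, or $p=0$, then $(\hat u,\hat v)=(u^*,v^*)$ with probability tending to one.

Otherwise, the side with finite exponent has $\hat h\le n^{-\delta}$ for some $\delta>0$, because $\bar b(\hat h)\le C\ell_n$. If $\hat h>0$, its one-sided value of $Q_n$ is $O_P(\sqrt{\log n})$. It enters the convex combination $Q_n(\hat u,\hat v)$ with weight $O(n^{-\delta})$, so it is negligible.

Finally, $k_{u^*,v^*}$ is bounded and has mean $V(p)$. The ordinary multivariate central limit theorem and (2) finish the proof. ∎

## 7. Proof of Theorem 5

We use the truncated $1/y$ perturbation of [2] and [3].

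**The alternatives.** Fix a small $\eta\in(0,x/2)$ with $F(x+\eta)<1$. Then $g$ is bounded away from $0$ on $[0,x+\eta]$. For $p\in\{0,x\}$, the density assumption provides $\delta_p=n^{-\tau_p+o(1)}\ge1/n$ such that the absolutely continuous part of $\mu$ has density at least $n^{-1/2}/|y|$ at $p+y>0$ whenever $\delta_p<|y|\le\eta$.

For $\theta=(\theta_0,\theta_x)$, define on $(0,\infty)$
$$\mu_{n,\theta}(ds)=c_n^{-1}\Big(\mu(ds)+\sum_p\frac{\theta_p}{\sqrt{n\log n}}\,\frac{1\{\delta_p<|s-p|\le\eta\}}{s-p}\,ds\Big).$$
Here $c_n$ is chosen so that the corresponding observation density integrates to one. The perturbation has density $O(1/\sqrt{\log n})$ relative to $\mu$. So for large $n$ the measure $\mu_{n,\theta}$ is positive, and its normalization $F_{n,\theta}$ satisfies $dF_{n,\theta}/dF\to1$ uniformly.

**The score.** Let
$$\Omega(z)=\frac1\pi\int_z^\infty\frac{1\{|y|>1\}}{y\sqrt{y-z}}\,dy.$$
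This function is locally bounded and equals $z^{-1/2}$ for $z>1$. For $z<0$,
$$\mathrm{p.v.}\int_z^\infty\frac{dy}{y\sqrt{y-z}}=\mathrm{p.v.}\int_0^\infty\frac{2\,dt}{t^2-|z|}=0.$$
Hence $\Omega(z)=-\pi^{-1}\,\mathrm{p.v.}\int_{-1}^1y^{-1}(y-z)^{-1/2}dy=O(|z|^{-3/2})$ as $z\to-\infty$. It follows that $\Omega(z)-z^{-1/2}1\{z>1\}$ lies in $L^2(\mathbb R)$.

The Abel transform of $y^{-1}1\{\delta_p<|y|\le\eta\}$ is
$$\zeta_p(y)=\delta_p^{-1/2}\Omega(y/\delta_p)-\eta^{-1/2}\Omega(y/\eta)=y^{-1/2}1\{\delta_p<y\le\eta\}+r_p(y).$$
By scale invariance of the $L^2$ norm, $\|r_p\|_{L^2(\mathbb R)}\le C$. Also $r_p=0$ on $(\eta,\infty)$.

The observation density under $F_{n,\theta}$ is $g(1+\xi_n/\sqrt n)/c_n$, where
$$\xi_n(z)=\sum_p\frac{\theta_p\zeta_p(z-p)}{g(z)\sqrt{\log n}},\qquad c_n=1+\frac{P\xi_n}{\sqrt n}.$$
The bounds above give $P\xi_n=O(1/\sqrt{\log n})$ and $\|\xi_n\|_\infty=o(\sqrt n)$.

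Fatou's lemma gives $\liminf_{y\downarrow0}g(p+y)\ge g(p)$. Together with Lemma 6(i), this shows that the nonnegative quantity
$$\int_{\delta_p}^\eta\Big(\frac1{g(p+y)}-\frac1{g(p)}\Big)^2\frac{g(p+y)}y\,dy=\int_{\delta_p}^\eta\frac{dy}{y\,g(p+y)}-\frac{2\log(\eta/\delta_p)}{g(p)}+\frac{S(\delta_p)-S(\eta)}{g(p)^2}$$
is $o(\log n)$. Hence $\xi_n-\sum_p\theta_pf_{\delta_p}/(g(p)\sqrt{\log n})\to0$ in $L^2(P)$, where each $f_{\delta_p}$ is formed at its own point $p$.

**Local asymptotic normality.** Since $\|\xi_n\|_\infty=o(\sqrt n)$, we have $P_n\xi_n^2-P\xi_n^2\to0$ in probability. A second-order Taylor expansion shows that the log likelihood ratio is
$$\mathbb G_n\xi_n-\tfrac12P\xi_n^2+o_P(1)=\sum_p\Big(\theta_pU_{n,p}-\frac{\theta_p^2\tau_p}{2g(p)}\Big)+o_P(1),$$
where $U_{n,p}=M_n(\delta_p)/(g(p)\sqrt{\log n})$. By Lemma 7(iii), the $U_{n,p}$ converge to independent $N(0,\tau_p/g(p))$ variables.

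The perturbation at $x$ has total mass zero, and the one at $0$ is supported to the left of $x$. Hence
$$V_{n,\theta}(p)=c_n^{-1}\Big(V(p)+\frac{\theta_p\log(\eta/\delta_p)}{\sqrt{n\log n}}\Big),\qquad\sqrt{\frac n{\log n}}\,(V_{n,\theta}(p)-V(p))\to\tau_p\theta_p.$$
By (2),
$$\sqrt{n/\log n}\,(F_{n,\theta}(x)-F(x))\to d^\top\theta,\qquad d=\kappa^{-1}\big((1-F(x))\tau_0,\,-\tau_x\big)^\top.$$

So the family is locally asymptotically normal with information $\mathcal I=\operatorname{diag}(\tau_0/g(0),\tau_x/g(x))$, and the parameter has derivative $d$. In this situation the Hájek–Le Cam minimax theorem [9, Theorem 3.11.5] bounds the local minimax risk below by the risk of $N(0,d^\top\mathcal I^{-1}d)$. Here $d^\top\mathcal I^{-1}d=\sigma^2$.

**Regularity.** Theorem 4(a) and Lemma 7(iii) give
$$\sqrt{n/\log n}\,(\tilde V_n(p)-V(p))=g(p)U_{n,p}+o_P(1).$$
By Le Cam's third lemma, under $F_{n,\theta}$ the limits are shifted by $\tau_p\theta_p$. This is exactly the shift of the parameters. By (2), the limit law of $\sqrt{n/\log n}\,(\tilde F_n(x)-F_{n,\theta}(x))$ is $N(0,\sigma^2)$ for every $\theta$. ∎
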